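\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Reheating from Brane-Antibrane Annihilation\\ in an Exactly Solvable String Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A D5-brane and its antibrane can annihilate into a D3-brane and an anti-D3-brane, which appear as a vortex and an antivortex of the tachyon. Barnaby and Cline estimated the radiation produced on these defects using a model background and two ultraviolet cutoffs. We calculate it in string theory. On a torus of the critical area $4\pi^2\alpha'$, a vortex profile growing linearly in time is an exact classical solution for every speed $v<1$, because in other worldsheet variables it is a constant electric field. The 3-branes form at the time $\pi\sqrt{\alpha'}/v$. Their photons are produced with a Gaussian spectrum and energy density $(\artanh v)^2/(2\pi^6\alpha'^2)$, to all orders in $\alpha'$ and with no cutoff. No closed string with $\alpha'M^2>2v^2/(1-v^2)$ is emitted. On a slightly larger torus the same methods describe annihilation from rest. The tachyon then oscillates about the 3-brane configuration, and the photon energy grows exponentially, however weak the coupling.
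\end{abstract}

\maketitle

\section{Introduction}

Inflation driven by a brane and an antibrane ends when the two annihilate. If the tachyon of the pair has vortices, the annihilation leaves behind branes with two fewer dimensions \cite{SenDBI}, and one of these could be the world that we inhabit \cite{CFM,BC}. The main difficulty for this proposal is reheating. A brane that decays homogeneously radiates closed strings of arbitrarily large mass \cite{LLM}, and it is not clear that much energy reaches an observer on the remnant.

Barnaby and Cline \cite{BC} took up this question for a D5-brane and antibrane wrapped on two compact dimensions. They examined vortex formation in Sen's effective action \cite{SenDBI}, and then modeled the background by a compact space whose radius $R$ shrinks at a constant rate. For the energy density of photons they found
\beq
\label{BCresult}
\rho=\frac{\dot R^2}{8\pi^2}\,\frac{\Lambda^2}{\epsilon^2},
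\eeq
where $\Lambda$ is a momentum cutoff and $\epsilon$ is the radius at which the contraction is stopped. Both are put in by hand, and the result diverges if either is removed. They anticipated that a calculation in string theory would be finite.

As far as we know, that calculation has not been done. In the Born-Infeld effective actions the slope of the tachyon diverges when the defect forms \cite{BBCS,HL2}. Gauge field production has been studied in field theory models \cite{DV,MazS}, and open string production has been studied for homogeneous decay \cite{Leblond}. Sen \cite{SenTime} found a solvable inhomogeneous decay of a bosonic brane, which makes an object of codimension one and is singular at a finite time (see also \cite{LNT,RS}); the superstring solution that he considered was not solvable. Recent work on the end of brane-antibrane inflation still takes the visible fraction of the energy as an input \cite{CK}.

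Our starting point is a static result of Majumder and Sen \cite{MS}. On a torus of critical size, the tachyon mode that creates a vortex and an antivortex is a Wilson line for a suitably chosen worldsheet boson. We observe that a Wilson line growing linearly in time is a constant electric field, which is also exactly conformal. This gives an exact time-dependent description of the conversion of 5-branes into 3-branes. The production of photons on the 3-branes becomes the Schwinger effect, which is solvable for open strings \cite{BP,BerP}. The result that replaces (\ref{BCresult}) is
\beq
\label{intromain}
N_k=\exp\Big(-\frac{\pi^2\alpha'k^2}{\artanh v}\Big),\qquad
\rho=\frac{(\artanh v)^2}{2\pi^6\alpha'^2}.
\eeq
Here $N_k$ is the occupation number at momentum $k$, and the speed $v$ is fixed by the available energy, which may have any positive value. These formulas hold to all orders in $\alpha'$ and to leading order in the string coupling $g_s$.

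The price of solvability is that the area of the torus is fixed. We also treat slightly larger areas, as an expansion in the excess, but we do not solve the decay from rest on a large compact space. As in \cite{BC}, the background is homogeneous in the three large dimensions and back-reaction is neglected.

Section II explains the method for a kink. Section III sets up the worldsheet theory of the brane-antibrane pair, and section IV gives the vortex solution. In section V we find its stress-energy tensor, its closed string emission and its extension to larger tori. Section VI identifies the photons, and section VII computes their production and the efficiency of reheating. Section VIII contains our conclusions.

\section{Dynamical Kink Formation at the Critical Radius}

We begin with a non-BPS brane on a circle of radius $\sqrt2$, where the notation is simplest. From now on $\alpha'=1$. Open strings are always taken in the Neveu-Schwarz (NS) sector.

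\subsection{Free Fermions on the Boundary}

This subsection reviews a change of variables due to Sen \cite{SenSO32,SenCycles}. Let $Y$ be the Neumann coordinate on the circle and $\psi$ its superpartner. On the real axis $Y=2Y_L$, with
\beq
Y_L(z)Y_L(0)\sim-\tfrac12\ln z,\qquad \psi(z)\psi(0)\sim 1/z,
\eeq
and the supercurrent is $G=i\sqrt2\,\psi\,\partial Y_L$.

A tachyon vertex operator carries a Chan-Paton matrix $\Gamma$, which squares to one and anticommutes with the worldsheet fermions. Path ordering is reproduced by treating $\Gamma$ as a boundary fermion with $\langle\Gamma(\tau)\Gamma(\tau')\rangle=\sgn(\tau-\tau')$ \cite{KL,TTU}. For the operators $\chi_\pm=\Gamma e^{\pm iY/\sqrt2}$ and signs $c_l=\pm1$ with zero sum,
\begin{align}
\Big\langle\prod_l\chi_{c_l}(\tau_l)\Big\rangle
&=\prod_{l<l'}\sgn(\tau_l-\tau_{l'})\,|\tau_l-\tau_{l'}|^{c_lc_{l'}}\nonumber\\
&=\prod_{l<l'}(\tau_l-\tau_{l'})^{c_lc_{l'}}.
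\label{corr}
\end{align}
These are the correlators of a free complex chiral fermion. Its real components are
\beq
\eta=\sqrt2\,\Gamma\cos\frac{Y}{\sqrt2},\qquad
\xi=\sqrt2\,\Gamma\sin\frac{Y}{\sqrt2},
\eeq
and they anticommute with $\psi$. The product $\chi_+\chi_-$ gives $\sqrt2\,\partial Y_L=\xi\eta$, so that $G=i\psi\xi\eta$.

This expression is cyclic in the three fermions. We may therefore bosonize $\psi$ and $\eta$ instead:
\beq
\label{rebos}
e^{\pm i\sqrt2\phi_L}=\frac{\psi\pm i\eta}{\sqrt2},\qquad
J\equiv i\eta\psi=i\sqrt2\,\partial\phi_L .
\eeq
Then $G=i\sqrt2\,\xi\,\partial\phi_L$. Thus $(\phi,\xi)$ is a free Neumann multiplet with the same superconformal generators as $(Y,\psi)$. On the boundary $\phi=2\phi_L$.

\subsection{An Exact Time-Dependent Solution}

A tachyon background $T$ enters the worldsheet theory through $W=\exp\int d\tau\,G_{-1/2}(\Gamma T)$. We take
\beq
T=\frac{u}{\pi}\,X^0\sin\frac{Y}{\sqrt2},\qquad 0<u<1,
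\eeq
so that $\Gamma T=uX^0\xi/(\sqrt2\pi)$. Since $G_{-1/2}\xi=i\partial_\tau\phi/\sqrt2$ and $G_{-1/2}X^0=-i\sqrt2\,\psi^0$,
\beq
\label{Wkink}
W=\exp\Big[\frac{iu}{2\pi}\int d\tau\,
\big(X^0\partial_\tau\phi-2\psi^0\xi\big)\Big].
\eeq
This is the supersymmetric Wilson line of the potential $A_\phi=uX^0/2\pi$. It describes a constant electric field equal to the fraction $u$ of its critical value.

The interaction (\ref{Wkink}) is quadratic in free fields. Its effect is to glue left-movers to right-movers by a boost of rapidity $2\artanh u$ in the $(X^0,\phi)$ plane, acting in the same way on $(\psi^0,\xi)$ \cite{ACNY,CLNY}. A boost preserves $G$ and the worldsheet stress tensor, so the boundary condition is exactly superconformal. By (\ref{corr}), the operators in $W$ have the same correlators in the old and new variables. We can therefore define the tachyon background by the free-field prescription, and it solves the classical open string equations to all orders in $\alpha'$.

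To interpret it, consider first a constant $A_\phi$. On the disk, (\ref{rebos}) gives
\beq
\label{rotation}
\exp\Big(iA_\phi\oint d\phi\Big)=e^{i\vartheta q},\qquad
\vartheta=2\sqrt2\,\pi A_\phi ,
\eeq
where $q=\oint J\,dz/2\pi i$. This rotates the left-moving pair $(\psi,\eta)$ through the angle $\vartheta$. At $\vartheta=\pi$ it reverses both $\psi$ and $\partial Y_L\propto\xi\eta$, turning Neumann conditions into Dirichlet conditions. In our solution $\vartheta=\sqrt2\,ut$, so this happens in a finite time. Slow motion of this kind was found in the effective field theory of the kink by Hindmarsh and Li \cite{HL1}.

\section{Worldsheet Theory on the Brane-Antibrane Pair}

\subsection{Compactification and Open String States}

Following \cite{MS}, we wrap a D5-brane and an anti-D5-brane on the square torus
\beq
(y^1,y^2)\sim(y^1+\ell,\;y^2\pm\ell),\qquad \ell=\sqrt2\,\pi ,
\eeq
and turn on half a unit of relative Wilson line on each cycle. Strings joining the brane to the antibrane are then antiperiodic. The area is $V_2=4\pi^2$, so the tensions obey $\tau_5V_2=\tau_3$.

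The real and imaginary parts of the tachyon carry the matrices $\Gamma_1=\sigma_1$ and $\Gamma_2=\sigma_2$. Apart from oscillators and the momentum in the large dimensions, a general boundary operator is
\beq
\Gamma_1^{a_1}\Gamma_2^{a_2}\,e^{i(m_1Y^1+m_2Y^2)/\sqrt2},
\eeq
with $a_i\in\{0,1\}$ and integer $m_i$. The periodicity conditions require $a_1+a_2\equiv m_1+m_2$ modulo 2. The GSO projection requires the matter operator in the $-1$ picture to be fermionic, with each $\Gamma_i$ counted as a fermion.

There are only two ways to satisfy the periodicity conditions. If $a_i\equiv m_i$ for both $i$, the operator belongs to the algebra $\mathcal A$ generated by the fermions $\Gamma_ie^{\pm iY^i/\sqrt2}$, the $\psi^i$ and the remaining free fields. Otherwise $a_i\equiv m_i+1$ for both $i$, and it belongs to $K\mathcal A$, where $K=\sigma_3$. We call these the neutral and charged sectors. They are the two copies of the Hilbert space found in \cite{MS}.

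Because $\Gamma_1$ and $\Gamma_2$ anticommute, the construction of section II gives two independent free multiplets $(\phi_i,\xi_i)$. The matrix $K$ anticommutes with $\eta_i$ and $\xi_i$ and commutes with $\psi^i$, so
\beq
\label{Kflip}
K\,(\partial\phi_i,\xi_i)\,K=-(\partial\phi_i,\xi_i).
\eeq
The two ends of a charged string therefore see opposite potentials $A_{\phi_i}$.

Operators in $\mathcal A$ carry $\phi_i$ momentum $n_i/\sqrt2$, with integer $n_i$. In a static background with both angles equal to $\vartheta$, the momentum of a charged string is shifted by $2A_{\phi_i}$. Its mass is
\beq
\label{spectrum}
m^2=\frac12\sum_{i=1}^2\Big(n_i+\frac{\vartheta}{\pi}\Big)^2+\mathcal N-\frac12 ,
\eeq
where $\mathcal N$ is the oscillator level in the new variables. Neutral strings obey the same formula with $\vartheta$ omitted. The GSO projection says that $n_1+n_2$ plus the number of fermionic oscillators is odd.

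Hermitian conjugation and conjugation by $K$ both reverse $n_i$. Each charged state is thus its own conjugate, and describes a real field in four dimensions.

\subsection{Stability}

The charged state with $\mathcal N=0$ and $n=(-1,0)$ is tachyonic for $0<\vartheta<\pi$. Such instabilities are known to be removed by orbifolds \cite{SenCycles,NTU,MS2}, and the following one suffices here.

Let $\mathcal I$ reverse $y^1$, $y^2$ and two of the transverse coordinates, and let it send $\Gamma_i\to-\Gamma_i$. It fixes $\xi_i$, $\partial\phi_i$ and $K$, and it reverses $\psi^i$ and $\eta_i$. On open strings it therefore acts as $(-1)^{n_1+n_2}$ times the parity of the oscillators of the two reflected transverse directions.

A state with $\mathcal N=0$ has odd $n_1+n_2$ by the GSO projection, so it is odd under $\mathcal I$. All surviving states have $\mathcal N\ge\frac12$, and there is no tachyon for any $\vartheta$. The branes on the orbifold are fractional, and $\tau_5$ and $\tau_3$ will then denote their halved tensions.

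The exact results below hold with or without the orbifold. We assume the orbifold when we discuss motion on larger tori. The four transverse dimensions are taken to be noncompact.

\section{Exact Vortex Solutions}

Consider the complex tachyon
\beq
\label{vortex}
T=\frac{v}{\sqrt2\,\pi}\,X^0\Big(\sin\frac{Y^1}{\sqrt2}+i\sin\frac{Y^2}{\sqrt2}\Big),
\qquad 0<v<1 .
\eeq
It is antiperiodic on both cycles and is invariant under $\mathcal I$. It has a vortex at $(0,0)$ and an antivortex at $(\ell,0)$.

The boundary interaction is the sum of two copies of (\ref{Wkink}), each with $u=v/\sqrt2$. Define $\phi_\parallel=(\phi_1+\phi_2)/\sqrt2$ and $\xi_\parallel=(\xi_1+\xi_2)/\sqrt2$. Then
\beq
\label{Wvortex}
W=\exp\Big[\frac{iv}{2\pi}\int d\tau\,
\big(X^0\partial_\tau\phi_\parallel-2\psi^0\xi_\parallel\big)\Big].
\eeq
This is again a constant electric field. Hence (\ref{vortex}) defines an exact classical solution of open superstring theory for every $v<1$. Both rotation angles are
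\beq
\vartheta=vt .
\eeq

At $t=0$ the tachyon passes through the top of its potential, and we have the pair of 5-branes. Majumder and Sen \cite{MS} showed that the static deformation with $\vartheta=\pi$ is a D3-brane and an anti-D3-brane at the two zeros of $T$. Our solution reaches this angle at
\beq
t_c=\pi/v .
\eeq
To make this precise, write $X^0=t_c+(X^0-t_c)$ in (\ref{Wvortex}). The first term is exactly the static deformation with $\vartheta=\pi$. The whole background is therefore the 3-brane pair, perturbed by a field that is linear in $t-t_c$. This field is a mode of the strings stretched between the two 3-branes.

The worldsheet theory is regular at $t_c$, and the solution continues periodically, alternating between the 5-brane and 3-brane configurations. We refer to each crossing of the 3-brane configuration as a passage.

\section{Stress-Energy Tensor and Closed Strings}

\subsection{Energy and Pressure}

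Let $\mathcal T^{MN}$ be the stress-energy tensor integrated over the torus, and $g^{MN}$ the flat metric. It is obtained from the boundary state as \cite{SenMatter}
\beq
\mathcal T^{MN}=-\tau_3\,f\,(g^{MN}+S^{MN}).
\eeq
Here $f$ is the disk partition function divided by its value at $v=0$. The quantity $fS^{MN}$ is the coefficient of $\psi^M_{-1/2}\tilde\psi^N_{-1/2}$, normalized so that $S=g$ for Neumann conditions.

In a constant electric field the boundary state is a sum over windings \cite{CLNY}. Each term has the normalization $f=\sqrt{1-v^2}$, the phase (\ref{rotation}), and an exponential of oscillators that implements the boost. The Chan-Paton trace averages over the signs of the two components of the field, which does not affect what follows.

The fermion $\psi^0$ is boosted into $\xi_\parallel$, so $S^{00}=-(1+v^2)/(1-v^2)$. The fermions $\psi^a$ of the three large directions are unaffected. By (\ref{rebos}), each torus fermion $\psi^i$ is a combination of states with $q_i=\pm1$ and no oscillators, so $S^{ij}=\delta^{ij}\cos vt$. With $\gamma=(1-v^2)^{-1/2}$,
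\begin{align}
\mathcal T^{00}&=2\tau_3\gamma,\qquad
\mathcal T^{ab}=-\frac{2\tau_3}{\gamma}\,\delta^{ab},\nonumber\\
\mathcal T^{ij}&=-\frac{\tau_3}{\gamma}\,(1+\cos vt)\,\delta^{ij}.
\label{stress}
\end{align}
The energy is conserved. The pressure along the torus vanishes at $t_c$, as it must for branes localized there. The energy density in excess of the final tensions is
\beq
\label{avail}
\rho_{\rm av}=2\tau_3(\gamma-1).
\eeq

\subsection{Closed String Emission}

Consider the disk amplitude for emitting a closed string of energy $\omega$. Let $M$ be its mass in the noncompact dimensions, including its momentum and winding on the torus.

The zero mode $x^0$ of $X^0$ appears in (\ref{Wvortex}) only through the rotation $e^{ivx^0(q_1+q_2)}$, which commutes with the rest of the interaction. We contract the contours of the chiral currents $J_i$ onto the left-moving part of the vertex operator, as in \cite{MS}, and decompose that part into eigenstates of $q_1$ and $q_2$. The integral over $x^0$ then imposes
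\beq
\omega=v\,|q_1+q_2| .
\eeq

Let $h$ be the left-moving weight without the contribution of the noncompact momentum. Since $J_i(z)J_j(0)\sim\delta_{ij}/z^2$, the Sugawara construction gives $h\ge\frac12(q_1^2+q_2^2)$. For NS left-movers $M^2=4h-2$. For Ramond left-movers $M^2=4h-\frac52$, but the four fermions $\psi^0,\psi^a$ add at least $\frac14$ to $h$. In either case
\beq
M^2\ge 2(q_1^2+q_2^2)-2 .
\eeq
A real string has $\omega\ge M$, so
\beq
M^2\le\omega^2\le 2v^2(q_1^2+q_2^2)\le v^2(M^2+2).
\eeq
The amplitude therefore vanishes unless
\beq
\label{closed}
M^2\le\frac{2v^2}{1-v^2}.
\eeq
The lightest massive closed strings on this torus have $M^2=1$. For $v^2<1/3$ only massless ones are emitted. The radiation of heavy strings found in homogeneous decay \cite{LLM} is absent for every $v$.

\subsection{Tori Above the Critical Size}
\label{larger}

At the critical area the available energy is purely kinetic. To describe a decay from rest, we rescale the torus metric by $1+\delta$, with $0<\delta\ll1$.

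To first order, this adds $\frac12\delta\sum_i\mathcal T^{ii}$ to the Lagrangian. The kinetic term follows from expanding (\ref{avail}) with $v=\dot\vartheta$. It is consistent by symmetry to keep the two angles equal, and we obtain
\beq
\label{pendulum}
L=\tau_3\big[\dot\vartheta^2-\delta\,(1+\cos\vartheta)\big].
\eeq
The force is proportional to $\sin\vartheta$, in agreement with the tadpole found in \cite{MS}. Since $\dot\vartheta^2=O(\delta)$, the corrections to (\ref{pendulum}) are of relative order $\delta$. Loop corrections are negligible if $g_s\ll\delta$.

Three checks are available. The height of the potential is $2\tau_3\delta=2(\tau_5V_2-\tau_3)$, which is the difference between the initial and final tensions. At the top, (\ref{pendulum}) gives $m^2=-\delta/2$, and the lowest 5-brane tachyon has $m^2=\frac12(1+\delta)^{-1}-\frac12$. At the bottom it gives $m^2=\delta/2$, and a string stretched between the 3-branes has $m^2=\frac12(1+\delta)-\frac12$. Both masses agree to first order.

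The 3-brane pair is now the minimum of the potential. On the orbifold its members are pinned at different fixed points, so it is classically stable against the annihilation that was a concern in \cite{BC}. The use of such transitions to end inflation was proposed in \cite{Burgess}.

A tachyon released from rest at $0<\vartheta_0<\pi$ oscillates about $\vartheta=\pi$. Its speed $v$ at each passage and its available energy are
\beq
\label{slow}
v^2=\delta\,(1+\cos\vartheta_0),\qquad \rho_{\rm av}=\tau_3v^2 .
\eeq

\section{The Photons of the Final Branes}

The 3-brane pair has two massless vectors. We denote their normalized sum and difference by $A_+$ and $A_-$. Both can be located in the spectrum of section III.

The sum $A_+$ is the neutral state $\zeta_a\psi^a_{-1/2}$ with $n=(0,0)$, where $\zeta$ is the polarization. Both ends of this string see the same electric field. It propagates in a constant open string metric \cite{ACNY}, with
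\beq
\omega^2=(1-v^2)\,k^2 .
\eeq
Positive and negative frequencies do not mix, so $A_+$ is not produced at this order.

This is the field considered in \cite{BC}, and the difference from (\ref{BCresult}) has a simple explanation. In the effective action derived there, the coefficient of $\dot A_+^2$ is the energy density. For a mode that is constant on the compact space, the coefficient is then the conserved total energy. The shrinking-space model instead reduces it by a factor $\epsilon^2/R_0^2$, with $R_0$ the initial radius, and this is the origin of the $1/\epsilon^2$ in (\ref{BCresult}).

The difference $A_-$ is the charged state $\zeta_a\psi^a_{-1/2}$ with $n=(-1,-1)$. It survives the GSO and orbifold projections, and by (\ref{spectrum}) its mass is
\beq
\label{photonmass}
m=\frac{|\vartheta-\pi|}{\pi}.
\eeq
It is a string-scale excitation of the 5-branes that becomes a photon when the 3-branes form. This is the field through which reheating takes place. The mechanism is the particle production at points of enhanced symmetry studied in \cite{KLS,Beauty}, and here it can be treated exactly in $\alpha'$.

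\section{Reheating}

\subsection{Gauge Field Solutions}

By (\ref{Kflip}), a charged string sees the electric field $v$ at one end and $-v$ at the other. We use the known quantization of this system \cite{BP,BerP}. The oscillators of $X^0\pm\phi_\parallel$ have frequencies that are integers shifted by $\pm i\nu$, where
\beq
\pi\nu=2\artanh v .
\eeq
Their zero modes are Hermitian and satisfy $[a_0^+,a_0^-]=-i\nu$. They contribute $-\frac12\{a_0^+,a_0^-\}$ to $L_0$. The vacuum energies $+\nu^2/2$ of the bosons and $-\nu^2/2$ of the NS fermions cancel.

The zero mode algebra is represented on functions $U(s)$ by
\beq
\label{Edef}
a_0^\pm=i\partial_s\pm\mathcal E s,\qquad
\mathcal E=\frac{\nu}{2}=\frac{\artanh v}{\pi}.
\eeq
Take a state with three-momentum $\vec k$ and no oscillators excited in the plane of the field. The condition $L_0=\frac12$ becomes
\beq
\label{mode}
U''+\big(\mathcal E^2s^2+k^2+m_\perp^2\big)\,U=0 ,
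\eeq
where
\beq
m_\perp^2=\tfrac14(n_1-n_2)^2+\mathcal N-\tfrac12 .
\eeq
The first term in $m_\perp^2$ is the squared momentum along $(\phi_1-\phi_2)/\sqrt2$, which the field does not shift.

For the photon, $m_\perp=0$. The remaining physical state conditions are satisfied by the two polarizations with $\vec\zeta\cdot\vec k=0$, just as in flat space. Equation (\ref{mode}) is thus the exact linear field equation for these polarizations.

The conserved momentum along $\phi_\parallel$ is $p_\parallel=(n_1+n_2)/2$. The kinetic momentum is $p_\parallel+v\bar t/\pi$, where $\bar t$ is the average of $X^0$ at the two ends of the string. Its zero mode part is proportional to $s$. The point $s=0$ therefore corresponds to $\bar t=-\pi p_\parallel/v$, which for the photon is $t_c$.

\subsection{Spectrum of Produced Particles}

We take each mode to be in its vacuum long before it reaches $s=0$. Define
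\beq
\kappa^2=\frac{k^2+m_\perp^2}{\mathcal E},\qquad
\lambda=-\frac12+\frac{i\kappa^2}{2}.
\eeq
The solution of (\ref{mode}) with positive frequency at $s\to-\infty$ is the parabolic cylinder function
\beq
U=D_\lambda(z),\qquad z=-e^{-i\pi/4}\sqrt{2\mathcal E}\,s .
\eeq
In the far past $\arg z=-\pi/4$ and $U\sim z^\lambda e^{-z^2/4}$. In the far future $\arg z=3\pi/4$, and
\beq
U\sim z^\lambda e^{-z^2/4}
-\frac{\sqrt{2\pi}\,e^{i\pi\lambda}}{\Gamma(-\lambda)}\,z^{-\lambda-1}e^{z^2/4}.
\eeq
Since $e^{-z^2/4}=e^{i\mathcal Es^2/2}$, the first term now has negative frequency. Its coefficient relative to the incoming wave is the Bogoliubov coefficient $\beta=e^{i\pi\lambda}$. The occupation number is
\beq
\label{Nk}
N_k=|\beta|^2=\exp\Big[-\frac{\pi\,(k^2+m_\perp^2)}{\mathcal E}\Big].
\eeq

The annulus amplitude of \cite{BP} provides a check. It contains the factor (\ref{Nk}) once for each light-cone state, so the same formula applies to the massive string levels. Their number grows only exponentially with $m_\perp$. The total number of NS strings produced per period therefore converges for every $v<1$. In particular there is no need to discard the heavy modes, as was necessary in \cite{BC}.

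\subsection{Energy Density}

Summing over the two polarizations, the number density of photons made in one passage is
\beq
n_\gamma=2\int\frac{d^3k}{(2\pi)^3}\,N_k=\frac{\mathcal E^{3/2}}{4\pi^3}.
\eeq
As in \cite{BC}, we assign to each quantum the energy $k$ that it has on the 3-branes at rest. While $\vartheta\neq\pi$ the quanta are massive, by (\ref{photonmass}), and their energy is larger. Restoring $\alpha'$, we find
\beq
\label{main}
\rho=2\int\frac{d^3k}{(2\pi)^3}\,k\,N_k
=\frac{(\artanh v)^2}{2\pi^6\,\alpha'^2}.
\eeq
The photons are shared equally by the brane and the antibrane.

This is our main result. It contains no free parameter once the available energy (\ref{avail}) is given. The cutoff $\Lambda$ of (\ref{BCresult}) is replaced by the Gaussian tail of (\ref{Nk}), and no core radius appears.

\subsection{Efficiency of Reheating}

The Born-Infeld action relates the gauge coupling $\alpha_3=e^2/4\pi$ on either final brane to its tension, $\tau_3=1/(16\pi^3\alpha_3)$. Equations (\ref{avail}) and (\ref{main}) give the efficiency of one passage,
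\beq
\label{eff}
\frac{\rho}{\rho_{\rm av}}
=\frac{4\alpha_3}{\pi^3}\,\frac{(\artanh v)^2}{\gamma-1}
\le\frac{8\alpha_3}{\pi^3}.
\eeq
The inequality is $\cosh x-1\ge x^2/2$ with $x=\artanh v$, and it is saturated as $v\to0$. For $\alpha_3=1/25$ the bound is about one percent. This is well below the value of about one quarter that was estimated in \cite{BC} for a larger compact space.

A single passage is not the whole story, however. Consider the decay from rest of section \ref{larger}, in the limit of small $\delta$ at fixed $\vartheta_0$. The photon modes obey
\beq
\label{hill}
\ddot U+\Big[k^2+\frac{(\vartheta(t)-\pi)^2}{\pi^2}\Big]U=0 .
\eeq
Corrections to the mass are of relative order $\delta$, since the photon is massless at $\vartheta=\pi$ for any area. The change of area also preserves each $n_i$ modulo 2. It therefore mixes the photon only with vectors that are heavier by a finite amount throughout the motion.

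The evolution is adiabatic except during a time of order $\mathcal E^{-1/2}\sim\delta^{-1/4}$ around each passage. This is much shorter than the interval $P\sim\delta^{-1/2}$ between passages. Each passage is thus described by (\ref{mode}), with the speed (\ref{slow}). The first one yields
\beq
\label{rest}
\rho=\frac{\delta\,(1+\cos\vartheta_0)}{2\pi^6\,\alpha'^2},\qquad
\frac{\rho}{\rho_{\rm av}}=\frac{8\alpha_3}{\pi^3}.
\eeq
The efficiency is independent of both $\delta$ and $\vartheta_0$ at this order.

The same modes are excited again at every later passage, which is the regime of broad resonance \cite{KLS}. Evolution over the time $P$ is an $SU(1,1)$ matrix $B$ with
\beq
|B_{12}|^2=N_k,\qquad {\rm tr}\,B=2\sqrt{1+N_k}\,\cos\theta_k .
\eeq
The phase $\theta_k$ is $\int_0^P\sqrt{k^2+m^2}\,dt$ plus a continuous function of $\kappa$ alone. By the Cayley-Hamilton theorem, the occupation number after $r$ passages is
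\beq
\label{floquet}
N_k^{(r)}=N_k\,\frac{\sinh^2 r\mu_k}{\sinh^2\mu_k},\qquad
\cosh\mu_k=\sqrt{1+N_k}\,|\cos\theta_k| .
\eeq

Growing modes always exist for small $\delta$. Near a passage $m\simeq\mathcal E|t|$, with $t$ measured from the passage. For $k=\kappa\sqrt{\mathcal E}$ the integral in the phase then gives
\beq
\theta_k-\theta_{k=0}=\tfrac14\kappa^2\ln(1/\delta)+O(1).
\eeq
So $\theta_k$ crosses a multiple of $\pi$ at some $\kappa^2$ of order $1/\ln(1/\delta)$ or less. At that point $e^{\mu_k}=\sqrt{1+N_k}+\sqrt{N_k}$, and $N_k\to1$ as $\delta\to0$. Because $N_k\le1$ for all $k$, the largest gain per passage obeys
\beq
\mathcal G\equiv\max_k e^{2\mu_k}\;\longrightarrow\;3+2\sqrt2
\qquad(\delta\to0).
\eeq
The approach to the limit is only logarithmic in $\delta$. The modes near the maximum occupy a range of $k$ of nonzero width, so $\ln\rho\simeq r\ln\mathcal G$ at large $r$.

Neither $\mathcal G$ nor $\rho$ depends on the coupling, while $\rho_{\rm av}\propto1/\alpha_3$. The criterion for efficient reheating used in \cite{BC} is that $\rho$, computed without back-reaction, should reach $\rho_{\rm av}$. To leading logarithmic accuracy it is met after
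\beq
\label{passages}
r\simeq\frac{\ln(1/\alpha_3)}{\ln\mathcal G}
\eeq
passages, however small $\alpha_3$ may be. Closed string emission is the square of a disk amplitude, so it removes an energy of order $g_s^0$ per passage. During the time (\ref{passages}) it takes a fraction of order $\alpha_3\ln(1/\alpha_3)$ of the available energy, which vanishes at weak coupling.

We have not calculated the nonlinear stage that ends the growth. The classical action depends on $g_s$ only through an overall factor, which suggests that this stage begins when open string fluctuations hold a fraction of $\rho_{\rm av}$ independent of $g_s$. Photons are not the only such fluctuations. Other polarizations of the charged string are amplified as well, and for small $\vartheta_0$ inhomogeneities of the tachyon itself will compete with them. The final division of the energy among these fields is beyond our calculation.

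\section{Summary and Conclusion}

We have constructed an exact time-dependent superstring background in which a D5-brane and antibrane turn into a D3-brane and antibrane. It combines the static vortex deformation of Majumder and Sen \cite{MS} with the solvability of a constant electric field. It exists for any available energy, and the worldsheet theory remains regular when the vortices form.

In this background the reheating problem of \cite{BC} can be solved to all orders in $\alpha'$. The photon spectrum (\ref{Nk}) and the energy density (\ref{main}) are finite, as Barnaby and Cline expected, and neither of their cutoffs is needed. The field that is produced is the difference of the two photons, while their sum is left in its vacuum. Closed strings above the mass (\ref{closed}) are not emitted at all.

Slightly above the critical area, the decay from rest is controlled by an expansion in the excess area. One passage converts the fraction $8\alpha_3/\pi^3$ of the available energy into photons. The tachyon then oscillates about a stable pair of 3-branes instead of rolling away, and the resulting resonance amplifies the photons exponentially. The criterion for efficient reheating then requires no lower bound on the coupling.

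Several problems remain. We have not treated the expansion of the universe, the production of fermions, or the back-reaction that should finally bring the tachyon to rest. The decay from rest on a large compact space also remains unsolved. There the defects are expected to form with string-scale separations \cite{BBCS}. Our solution lifts to an infinite array of vortices and antivortices with just such a spacing, and may be a useful starting point for that case.

\end{document}
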